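\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Om}{\Omega}
\newcommand{\Gm}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title[Sharp asymptotics for condensates in a ring-shaped trap]
{Sharp energy asymptotics, selection and uniqueness for attractive Bose-Einstein condensates with a ring-shaped potential in planar domains}
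\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider ground states of attractive Bose-Einstein condensates in an open set $\Om\subset\R^2$ that meets the bottom $\Gm=\{|x|=1\}$ of the potential
$$V(x)=(|x|-1)^2.$$
For bounded $C^2$ domains, Yu, Tang and Zhang showed that, near the critical interaction strength, the mass concentrates at the points of $\Gm\cap\Om$ farthest from $\pa\Om$. We remove the regularity and boundedness assumptions. We also find an asymptotic equivalent, constant included, of the exponentially small gap between the minimal energies in $\Om$ and in $\R^2$. For $C^2$ domains, this gives the optimal rate in their theorem and a curvature rule that selects among the farthest points. For an open and dense set of domains, the ground state is unique and its peak converges. Smooth examples show that both conclusions fail in general. The proofs rest on an exact reduction to a function of one angle, which is compared in $C^2$ with a capacity.
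\end{abstract}
\maketitle

\section{Introduction and main results}

At very low temperature, a dilute trapped Bose gas is well described by one wave function that minimizes the Gross-Pitaevskii (GP) energy, see \cite{DGPS}. If the atoms attract each other, such a state exists only while the interaction is weaker than a certain threshold.

In two dimensions, the GP functional with a trap $V\ge0$ and interaction strength $a>0$ is
\[
E_a(u):=\int_{\R^2}\bigl(|\nabla u|^2+Vu^2\bigr)\dd x-\frac a2\int_{\R^2}u^4\dd x,
\quad u\in X:=\Bigl\{u\in H^1(\R^2):\int_{\R^2} Vu^2\dd x<\infty\Bigr\}.
\]
Let $e_\infty(a)$ be its infimum under the constraint $\|u\|_2=1$. Let $Q\in H^1(\R^2)$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and put $a^*:=\|Q\|_2^2$. Starting from the sharp Gagliardo-Nirenberg inequality \cite{W83}
\begin{equation}\label{GN}
\|u\|_4^4\le\frac2{a^*}\|\nabla u\|_2^2\|u\|_2^2,
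\end{equation}
Guo and Seiringer \cite{GS} identified $a^*$ as the threshold. They described the collapse as $a\nearrow a^*$ for traps with finitely many wells, and Guo, Lin and Wei \cite{GLW} later obtained local uniqueness results for such traps. From now on
\[
V(x)=(|x|-1)^2,\qquad \Gm:=\{x\in\R^2:|x|=1\}.
\]
For this potential, Guo, Zeng and Zhou \cite{GZZ} proved that minimizers break the rotational symmetry and concentrate at a point of $\Gm$.

A wall can decide which point this is. For an open set $\Om\subset\R^2$, put $X_\Om:=X\cap H^1_0(\Om)$ and
\[
e_\Om(a):=\inf\{E_a(u):u\in X_\Om,\ \|u\|_2=1\}.
\]
A nonnegative minimizer exists for $a<a^*$, by \eqref{GN} and the compactness of $X\hookrightarrow L^2\cap L^4$. Other traps in bounded and exterior domains were treated in \cite{LZ,DGX}. For the ring, define
\[
d_\Om(x):=\dist(x,\Om^c),\qquad D_\Om:=\max_\Gm d_\Om,\qquad \cM_\Om:=\{\xi\in\Gm:d_\Om(\xi)=D_\Om\},
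\]
\[
\lambda_0^4:=\frac12\int_{\R^2}|x|^2Q^2\dd x,\qquad \delta=\delta_a:=\frac{(a^*-a)^{1/4}}{\lambda_0}.
\]
Yu, Tang and Zhang \cite[Theorem 1.2 and Proposition 4.1]{YTZ} recently proved that, if $\Om$ is a bounded connected $C^2$ domain meeting $\Gm$ and $x_a$ is the maximum point of a minimizer, then
\begin{equation}\label{old}
d_\Om(x_a)\to D_\Om,\qquad e_\Om(a)-e_\infty(a)=\exp\Bigl(-\frac{2D_\Om+o(1)}{\delta}\Bigr).
\end{equation}
In particular, $x_a$ converges along subsequences to points of $\cM_\Om$.

The precision of \eqref{old} leaves several questions open. Which points of $\cM_\Om$ are chosen, and at what rate? Is the minimizer unique, and does $x_a$ converge without passing to a subsequence? Does the smoothness of $\pa\Om$ matter? This paper addresses these questions under the hypothesis
\begin{itemize}
\item[(H)] $\Om\subsetneq\R^2$ is open, $\Gm\cap\Om\ne\emptyset$, and every disc centered in $\Om^c$ meets $\Om^c$ in a set of positive $H^1$-capacity.
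\end{itemize}
The last requirement is only a normalization. The points at which it fails form a set of zero capacity, and adding them to $\Om$ gives an open set with the same space $H^1_0$.

Let $G(y):=\frac1{2\pi}K_0(|y|)$ be the fundamental solution of $-\Delta+1$, and $G_{\delta,\xi}(x):=G((x-\xi)/\delta)$. For $\xi\in\Om$, let $k_\xi\in H^1(\R^2)$ solve
\[
-\Delta k_\xi+\delta^{-2}k_\xi=0\ \text{ in }\Om,\qquad k_\xi=G_{\delta,\xi}\ \text{ quasi-everywhere (q.e.) on }\Om^c.
\]
Then $\cR_\delta(\xi):=k_\xi(\xi)$ is the Robin function of $-\Delta+\delta^{-2}$ in $\Om$. Set
\[
A:=\lim_{r\to\infty}r^{1/2}e^rQ(r)\in(0,\infty),
\]
and write $f\sim g$ if $f/g\to1$. The first theorem needs no regularity, boundedness or connectedness.

\begin{theorem}\label{T1}
Assume {\rm(H)}. For $a$ close to $a^*$, every nonnegative minimizer $u_a$ of $e_\Om(a)$ has exactly one maximum point $x_a$. As $a\nearrow a^*$, we have $\delta u_a(x_a+\delta\,\cdot)\to Q/\sqrt{a^*}$ in $H^1(\R^2)$,
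\[
|x_a|=1+O(\delta^2),\qquad d_\Om(x_a)\to D_\Om,\qquad \cR_\delta(x_a)\sim\inf_{\Gm\cap\Om}\cR_\delta,
\]
and
\[
e_\Om(a)-e_\infty(a)\sim\frac{8\pi A^2}{a^*\delta^2}\,\inf_{\Gm\cap\Om}\cR_\delta .
\]
\end{theorem}

For smooth domains the formula becomes explicit. Let $\sigma$ be arclength on $\pa\Om$ and $\kappa$ the curvature, taken positive for a disc. Let $\xi^\perp$ be the rotation of $\xi$ by $\pi/2$, and put
\[
I_\delta(\xi):=\int_{\pa\Om}e^{-2|z-\xi|/\delta}\dd\sigma(z).
\]
For $\xi\in\cM_\Om$, the \emph{contact set} is $\Sigma(\xi):=\{z\in\pa\Om:|z-\xi|=D_\Om\}$. On it one always has $D_\Om\kappa\le1$.

\begin{theorem}\label{T2}
Let $\Om$ be a bounded $C^2$ domain with $\Gm\cap\Om\neq\emptyset$, and let $a\nearrow a^*$.
\begin{enumerate}
\item[$(i)$] We have $I_\delta(x_a)\sim\inf_{\Gm\cap\Om}I_\delta$ and
\[
e_\Om(a)-e_\infty(a)\sim\frac{2A^2}{a^*D_\Om\delta^2}\,\inf_{\Gm\cap\Om}I_\delta .
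\]
\item[$(ii)$] There is $C=C(\Om)$ such that $-C\delta^2\le D_\Om-d_\Om(x_a)\le\frac14\delta|\log\delta|+C\delta$.
\item[$(iii)$] Suppose that, for every $\xi\in\cM_\Om$, we have $D_\Om\kappa<1$ on $\Sigma(\xi)$ and at most one of the points $(1\pm D_\Om)\xi$ lies in $\Sigma(\xi)$. Define
\[
W(\xi):=\inf_{t\in\R}\sum_{z\in\Sigma(\xi)}\frac{e^{2ts_z}}{\sqrt{1-D_\Om\kappa(z)}},\qquad s_z:=\frac{z\cdot\xi^\perp}{D_\Om}.
\]
Then every limit point of $x_a$ minimizes $W$ on $\cM_\Om$, and
\[
e_\Om(a)-e_\infty(a)\sim\frac{2\sqrt\pi A^2}{a^*\sqrt{D_\Om}}\Bigl(\min_{\cM_\Om}W\Bigr)\delta^{-3/2}e^{-2D_\Om/\delta}.
\]
If $x_a\to\xi$ along a sequence and the numbers $s_z$, $z\in\Sigma(\xi)$, take both signs, then $x_a=\xi+t_\xi\delta\,\xi^\perp+o(\delta)$, where $t_\xi$ is the unique $t$ attaining $W(\xi)$.
\end{enumerate}
\end{theorem}

For example, if each farthest point in $(iii)$ has one contact point, the condensate chooses one where the curvature of the wall is smallest.

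We turn to uniqueness. Call $\xi\in\cM_\Om$ \emph{regular} if one of the following holds:
\begin{itemize}
\item[(R1)] $\Sigma(\xi)$ does not meet the ray $\{t\xi:t\ge0\}$;
\item[(R2)] $\Om$ is a bounded $C^2$ domain, and $|z|\,(1-D_\Om\kappa(z))<1$ for every $z\in\Sigma(\xi)$ on this ray.
\end{itemize}
Condition (R1) involves no smoothness, and (R2) concerns at most two boundary points.

\begin{theorem}\label{T3}
\begin{enumerate}
\item[$(i)$] Assume {\rm(H)} and let $\xi\in\cM_\Om$ be regular. There is $\rho>0$ such that, for $a$ close to $a^*$, at most one nonnegative minimizer has its maximum point in $B_\rho(\xi)$.
\item[$(ii)$] Among the bounded $C^2$ domains meeting $\Gm$, those for which $\cM_\Om$ is a single regular point form an open and dense set in the $C^2$ topology. For each of them, the nonnegative minimizer is unique for $a$ close to $a^*$, and $x_a$ converges as $a\nearrow a^*$.
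\end{enumerate}
\end{theorem}

The next theorem shows that the constant $\frac14$ in Theorem \ref{T2} is optimal, and that neither conclusion of Theorem \ref{T3}$(ii)$ holds for all smooth domains. Let $e_1:=(1,0)$.

\begin{theorem}\label{T4}
\begin{enumerate}
\item[$(i)$] For every $c<\frac14$, there is a smooth uniformly convex domain $\Om\supset\Gm$ such that $D_\Om-d_\Om(x_a)\ge c\,\delta|\log\delta|$ for $a$ close to $a^*$.
\item[$(ii)$] For $\Om=\{1<|x+e_1|<3\}$ we have $\cM_\Om=\{e_1\}$, but there are at least two nonnegative minimizers for $a$ close to $a^*$. Moreover, $|x_a-e_1|^2\sim\frac12\delta\log3$.
\item[$(iii)$] There are a smooth uniformly convex domain $\Om\supset\Gm$ and sequences $a_k^\pm\nearrow a^*$ such that $x_{a_k^\pm}\to\pm e_1$ for every choice of minimizers.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
For $\ep^2\Delta u-u+u^p=0$ with Dirichlet data, the role of the distance function and the projection of the profile onto $H^1_0(\Om)$ go back to Ni and Wei \cite{NW}. Boundary integrals of the type $I_\delta$ were used by Wei \cite{Wei98,Wei00} to locate interior spikes and to define their nondegeneracy. Curvature factors as in $W$ occur in the formal analysis of Ward \cite{Ward}. The capacity used below is modeled on the one in eigenvalue perturbation theory \cite{Cou,AFHL}. Theorem \ref{T4}$(iii)$ is analogous to the nonconvergence of Gibbs measures at zero temperature \cite{vER}. We do not know whether it can occur for a real-analytic boundary, and we do not resolve ties between minimizers of $W$.
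\end{remark}

\begin{remark}\rm
From \cite{YTZ} we take the comparison with the whole space problem and the use of quadratic growth near its ground states. Lemma \ref{growth} is a version of \cite[Lemma 3.2]{YTZ} in a stronger norm, for which we give a short proof. Quadratic growth loses a factor $\delta^4$, so it cannot give the gap itself. We use it to reduce the problem exactly to a function of the angle. The loss is then harmless, because near the peak the boundary correction is exponentially smaller than its own norm. Uniqueness follows from the strict convexity of the reduced function.
\end{remark}

The theorems apply in particular to discs, including the two considered in \cite{YTZ}.

\begin{corollary}\label{cor}
If $\Om$ is a disc that meets $\Gm$ and is not centered at the origin, then the nonnegative minimizer is unique for $a$ close to $a^*$. Moreover,
\[
e_\Om(a)-e_\infty(a)\sim\frac{4A^2}{a^*}\times
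\begin{cases}
\sqrt{2\pi/3}\ \delta^{-3/2}e^{-3/\delta},&\Om=B_2((1/2,0)),\\
\pi\,\delta^{-2}e^{-4/\delta},&\Om=B_2((1,0)).
\end{cases}
\]
\end{corollary}

Section \ref{S2} describes a whole space minimizer precisely, up to distances of order one from its peak. Section \ref{S3} contains the reduction to one variable. Section \ref{S4} evaluates the reduced energy and proves its convexity. The main results are deduced in Section \ref{S5}.

\section{Blow-up analysis}\label{S2}

From now on, $a$ is close to $a^*$ and limits are taken as $a\nearrow a^*$. The positive constants $c,C$ do not depend on $a$. We write $d,D,\cM$ for $d_\Om,D_\Om,\cM_\Om$, and $\xi_\theta:=(\cos\theta,\sin\theta)$. We use the following classical facts.
\begin{itemize}
\item[(Q1)] $Q$ is radially decreasing and $Q''(0)<0$. At infinity, $Q\sim Ar^{-1/2}e^{-r}\sim\sqrt{8\pi}A\,G$, $Q'/Q\to-1$ and $Q''/Q\to1$. Also $\|\nabla Q\|_2^2=\frac12\|Q\|_4^4=a^*$. See \cite{GNN,W83}.
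\item[(Q2)] If $f_n\ge0$, $\|f_n\|_2=\|\nabla f_n\|_2=1$ and $\|f_n\|_4^4\to2/a^*$, then suitable translates of $f_n$ converge to $Q/\sqrt{a^*}$ in $H^1$. See \cite{W83,Lions,Kwong}.
\item[(Q3)] The operator $L_+:=-\Delta+1-3Q^2$ has kernel spanned by $\pa_1Q,\pa_2Q$, and $L_+\Lambda Q=-2Q$ for $\Lambda Q:=Q+x\cdot\nabla Q$. If $\phi$ is $L^2$-orthogonal to $Q,\Lambda Q,\pa_1Q,\pa_2Q$, then $\int\phi L_+\phi\ge c\|\phi\|_{H^1}^2$. See \cite{Kwong,W85} and \cite[Lemma 3.1]{YTZ}.
\end{itemize}
Comparison with multiples of $Q-e^{-5|y|/4}$ and $|y|^3Q$ outside a large disc gives
\begin{equation}\label{conv}
G*e^{-3|\cdot|/2}\le CQ,\qquad G*\bigl((1+|\cdot|)^2Q\bigr)\le C(1+|\cdot|)^3Q .
\end{equation}

For whole space minimizers, the first lemma is contained in \cite{GZZ}. We need it for almost minimizers. Put $\gamma:=\lambda_0^4/a^*$.

\begin{lemma}\label{compact}
We have $e_\infty(a)\sim2\gamma\delta^2$. If $u_a\in X$ satisfies $u_a\ge0$, $\|u_a\|_2=1$ and $E_a(u_a)\le(2\gamma+o(1))\delta^2$, then $\delta u_a(\eta_a+\delta\,\cdot)\to Q/\sqrt{a^*}$ in $H^1$ for some $\eta_a\in\Gm$.
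\end{lemma}

\begin{proof}
The test function $\delta^{-1}Q((x-e_1)/\delta)/\sqrt{a^*}$ gives $e_\infty(a)\le(2\gamma+o(1))\delta^2$. In
\[
E_a(u_a)=\Bigl(\|\nabla u_a\|_2^2-\frac{a^*}2\|u_a\|_4^4\Bigr)+\frac{a^*-a}2\|u_a\|_4^4+\int Vu_a^2,
\]
all three terms are nonnegative and so tend to zero. Hence $\ell:=\|\nabla u_a\|_2^{-1}\to0$, since otherwise a subsequence would converge in $L^2$ to a function of mass one supported on $\Gm$. By (Q2), $\ell u_a(z_a+\ell\,\cdot)\to Q/\sqrt{a^*}$ in $H^1$ for some $z_a$. With $s:=(|z_a|-1)/\ell$, Fatou's lemma yields
\[
E_a(u_a)\ge(1+o(1))\bigl(\gamma\delta^4\ell^{-2}+\gamma\ell^2+\ell^2\min\{s^2,1\}\bigr).
\]
Thus $\ell\sim\delta$, $s\to0$ and $E_a(u_a)\sim2\gamma\delta^2$. Take $\eta_a=z_a/|z_a|$.
\end{proof}

For each $a$, fix a positive minimizer $U$ of $e_\infty(a)$. By Lemma \ref{compact}, its Lagrange multiplier $e_\infty(a)-\frac a2\|U\|_4^4$ equals $-\ep^{-2}$ with $\ep\sim\delta$. We set $x=\ep y$ and regard each function as a function of $x$ or of $y$, as convenient. Until the end of Section \ref{S3}, derivatives, integrals and the $L^2$ product $(\cdot,\cdot)$ refer to $y$. Define
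\[
V_\ep(y):=\ep^4(|y|-\ep^{-1})^2,\qquad H:=-\Delta+1+V_\ep,
\]
and give $X$ the scalar product $\langle\cdot,\cdot\rangle$ with norm
\begin{equation}\label{norm}
\|f\|^2:=\int\bigl(|\nabla_yf|^2+(1+V_\ep)f^2\bigr)\dd y=\int\bigl(|\nabla_xf|^2+(\ep^{-2}+V)f^2\bigr)\dd x .
\end{equation}
If $u$ has unit mass, then $v:=\sqrt a\,\ep u$ satisfies $\|v\|_2^2=a$ and
\begin{equation}\label{action}
S(v):=\|v\|^2-\tfrac12\|v\|_4^4=a\ep^2E_a(u)+a .
\end{equation}
The function $w:=\sqrt a\,\ep U$ solves $Hw=w^3$. So does its rotation $w_\theta$ by the angle $\theta$ about the origin. Therefore, for $\|\phi\|\le1$,
\begin{equation}\label{expand}
S(w_\theta+\phi)-S(w)=\mathfrak q_\theta(\phi)+O(\|\phi\|^3),\qquad \mathfrak q_\theta(\phi):=\|\phi\|^2-3\int w_\theta^2\phi^2 .
\end{equation}
We will also use the maximum principle and the localization identity
\begin{equation}\label{tools}
|f|\le G*|Hf|,\qquad \|\chi f\|^2=\langle f,\chi^2f\rangle+\int|\nabla\chi|^2f^2 .
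\end{equation}
The first holds for $f\in X$ with $Hf\in L^2$, and the second for $f\in X$ and bounded Lipschitz $\chi$. Finally, we abbreviate
\[
\zeta:=y-\xi_\theta/\ep,\qquad Q=Q(\zeta),\qquad r:=|x-\xi_\theta|=\ep|\zeta|.
\]
Subscripts on $r$ denote partial derivatives.

\begin{lemma}\label{profile}
We have $\delta=\ep(1+O(\ep^2))$. After a suitable rotation of $U$, we have $w\to Q$ in $H^1\cap C^2_{\rm loc}$ as a function of $\zeta$, and
\begin{gather}
w_\theta+|\nabla w_\theta|+|\nabla^2w_\theta|\le Ce^{-3|\zeta|/4},\label{decay}\\
|w_\theta-Q|\le C(\ep+\ep^4|\zeta|^3)\,Q\quad\text{in }\R^2.\label{ratio}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{compact} and interior Schauder estimates, $w(\eta_a/\ep+\cdot)\to Q$ in $H^1\cap C^2_{\rm loc}$. Since $w\le G*w^3$ and $G\in L^2$, this translate is at most $Q+o(1)$ uniformly. After a rotation, $w$ therefore has a maximum point $P=(\ep^{-1}+s)e_1$ with $s\to0$. Within this proof, let $\zeta:=y-P$. Outside a fixed disc in $\zeta$ we have $-\Delta w+\frac{16}{25}w\le0$, so $w\le Ce^{-4|\zeta|/5}$. The potential $V_\ep$ and its gradient grow at most quadratically in $\zeta$, uniformly in $\ep$. Thus Schauder estimates give \eqref{decay}.

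The difference $\psi:=w-Q$ satisfies $H\psi=w^3-Q^3-V_\ep Q$ and $\nabla\psi(P)=0$. Since $V_\ep\le\ep^4(1+|\zeta|)^2$, it follows from \eqref{tools}, \eqref{decay} and \eqref{conv} that
\[
|\psi|\le C\bigl(\|\psi\|_\infty+\ep^4(1+|\zeta|)^3\bigr)Q .
\]
Suppose that $\ep^{-4}\|\psi\|_\infty\to\infty$ along a sequence. Then $\psi/\|\psi\|_\infty$ is dominated by $C(1+|\zeta|)^3Q$. A subsequence converges in $C^1_{\rm loc}$ to a nonzero element of $\ker L_+$ whose gradient vanishes at $0$. This contradicts (Q3) and $Q''(0)\ne0$. Hence
\begin{equation}\label{psi}
|\psi|\le C\ep^4(1+|\zeta|)^3Q .
\end{equation}

For all $\zeta$ we have
\[
|y|-\ep^{-1}=s+\zeta_1+\tfrac12\ep\zeta_2^2+O\bigl(\ep^2(1+|\zeta|)^3\bigr),\qquad y_1/|y|=1+O(\ep|\zeta|).
\]
Testing $Hw=w^3$ with $\pa_1w$ gives $\int w^2\pa_1V_\ep=0$. By \eqref{psi}, this reads $a^*s+O(\ep)=0$. As $\nabla\log Q$ is bounded, \eqref{psi} now implies \eqref{ratio}. Moreover,
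\[
\ep^{-4}V_\ep=\zeta_1^2+\zeta_1(2s+\ep\zeta_2^2)+O\bigl(\ep^2(1+|\zeta|)^6\bigr),
\]
where the middle term is odd in $\zeta_1$. Test $L_+\psi=-V_\ep w+3Q\psi^2+\psi^3$ with $\Lambda Q$ and use $\int\zeta_1^2Q\Lambda Q=-\lambda_0^4$. We obtain
\[
a-a^*=2(Q,\psi)+O(\ep^8)=\int V_\ep Q\Lambda Q+O(\ep^8)=-\lambda_0^4\ep^4+O(\ep^6),
\]
which is the claim on $\delta$.
\end{proof}

In particular, $\ep^{-1}-\delta^{-1}\to0$, so that $e^{-r/\ep}\sim e^{-r/\delta}$ for bounded $r$.

\begin{lemma}\label{angular}
\begin{enumerate}
\item[$(i)$] The maps $\theta\mapsto w_\theta\in X$ and $\theta\mapsto w_\theta^3\in L^2$ are smooth. Their $k$-th derivatives are bounded by $C_k\ep^{-N_k}$ for some $C_k,N_k$.
\item[$(ii)$] If $0\le\chi\le1$, $|\nabla_y\chi|\le1$ and $\chi=0$ on $\{r<\rho\}$, then $\|\chi\,\pa_\theta^kw_\theta\|\le C\ep^{-k}e^{-\rho/\ep}$ for $k=0,2$.
\item[$(iii)$] For fixed $L>1$, uniformly on $\{L^{-1}\le r\le L\}$, we have $w_\theta\sim\sqrt{8\pi}A\,G_{\delta,\xi_\theta}$ and
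\[
\frac{\pa_\theta w_\theta}{w_\theta}=-(1+o(1))\frac{r_\theta}\ep+o(1),\qquad
\frac{\ep\,\pa_\theta^2w_\theta}{w_\theta}=(1+o(1))\frac{r_\theta^2}\ep-r_{\theta\theta}+o(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The operator $H$ commutes with rotations. On the $n$-th angular Fourier mode, $H\ge n^2|y|^{-2}+\frac12\ep^4|y|^2\ge\ep^2|n|$. Thus $\pa_\theta H^{-1}$ has norm at most $\ep^{-2}$ on $L^2$. Suppose that $\pa_\theta^j(w_\theta^3)$ is bounded in $L^2$ by a power of $\ep^{-1}$ for $j\le k$. Since $w_\theta=H^{-1}w_\theta^3$, such bounds hold for $\pa_\theta^jw_\theta$ in $X\subset L^6$, $j\le k$, and for $\pa_\theta^{k+1}w_\theta$ in $L^2$. As $w$ is bounded, the Leibniz rule gives such a bound for $\pa_\theta^{k+1}(w_\theta^3)$ in $L^2$. This completes the induction.

$(ii)$ By \eqref{decay}, the function $f=\ep^k\pa_\theta^kw_\theta$ satisfies $|Hf|\le Ce^{-3|\zeta|/2}$. Hence $|f|\le CQ$, and \eqref{tools} gives $\|\chi f\|^2\le C\int_{|\zeta|\ge\rho/\ep}Q^2\le Ce^{-2\rho/\ep}$.

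$(iii)$ The first claim follows from \eqref{ratio} and (Q1). By rotation, it suffices to prove the others at $\theta=0$. Write $w=mQ$ with $m=1+\ep n$, and let $\beta:=V_\ep+Q^2-w^2$. Then
\[
\Delta n+2\nabla\log Q\cdot\nabla n-\beta n=\beta/\ep .
\]
On $\{(2L)^{-1}\le r\le2L\}$, the function $n$ is bounded by \eqref{ratio}, and $|\beta|+|\nabla\beta|\le C\ep^2$. Center $n$ at any sequence of points with $L^{-1}\le r\le L$. A subsequence converges in $C^2_{\rm loc}(\R^2)$ to a bounded solution of $\Delta n-2e\cdot\nabla n=0$ with $|e|=1$. Its Fourier transform is supported at the origin, so it is constant. Hence $|\nabla m|+|\nabla^2m|=o(\ep)$ on $\{L^{-1}\le r\le L\}$. Since $|y|\le C/\ep$ there, the rotations $m_\theta$ of $m$ satisfy $\pa_\theta m_\theta=o(1)$ and $\ep\pa_\theta^2m_\theta=o(1)$. Now differentiate $w_\theta=m_\theta Q(r/\ep)$ and use (Q1).
\end{proof}

\section{Nondegeneracy and reduction to one variable}\label{S3}

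We first show that rotation is the only degeneracy of the whole space problem, with a polynomial lower bound in all other directions. We then solve for those directions in $X_\Om$.

\subsection{Quadratic growth}
Let $\mathcal G:=\{w_\theta:\theta\in\R\}$. Distances to $\mathcal G$ are measured in the norm \eqref{norm}.

\begin{lemma}\label{growth}
There are $c,\rho_0>0$ such that, if $v\in X$, $\|v\|_2^2=a$ and $\dist(v,\mathcal G)\le\rho_0$, then
\[
S(v)-S(w)\ge c\,\ep^4\dist(v,\mathcal G)^2 .
\]
\end{lemma}

\begin{proof}
It suffices to argue along a sequence with $a\nearrow a^*$ and $\dist(v,\mathcal G)\to0$. Use the coordinate $\zeta=y-e_1/\ep$. For $p=(b,\tau)$ with $|p|\le1$, define the $L^2$-isometry
\[
T_pf(\zeta):=e^\tau f\bigl(e^\tau(\zeta-be_1)\bigr).
\]
We have $V_\ep\le\ep^4|\zeta|^2\le2V_\ep+8\ep^2$. Hence $T_p^{\pm1}$ are uniformly bounded on $X$, and $\|T_pw-w\|\le C|p|$ by \eqref{decay}.

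\smallskip\noindent\textbf{Step 1. Modulation.}
Among all rotations of the functions $T_pw$, choose one closest to $v$ in $L^2$. After rotating $v$, we may assume that it is $T_pw$ itself. Then $v$ is $o(1)$-close to $T_pQ$ in $L^2$. It is also $o(1)$-close in $X$ to some $w_\theta$, hence to a translate of $Q$ centered on $\{|y|=\ep^{-1}\}$. This forces $p\to0$ and $\|v-w\|\to0$. Write $v=T_p(w+\phi)$, so that $\|\phi\|\to0$.

By minimality, $\phi$ is $L^2$-orthogonal to the images under $T_p^{-1}$ of $\pa_bT_pw$, $\pa_\tau T_pw$ and $\ep y^\perp\cdot\nabla T_pw$. These converge in $L^2$ to $-\pa_1Q$, $\Lambda Q$ and $\pa_2Q$. The mass constraint gives $2(w,\phi)=-\|\phi\|_2^2$. Thus (Q3) and \eqref{expand} yield
\begin{equation}\label{transverse}
S(w+\phi)-S(w)\ge c\|\phi\|^2 .
\end{equation}

\smallskip\noindent\textbf{Step 2. The energy of $T_pw$.}
Put $\mathcal E(f):=S(f)-\|f\|_2^2$ and $g(p):=\ep^{-4}\mathcal E(T_pw)$. Then
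\[
g(p)=e^{2\tau}\ep^{-4}\Bigl(\mathcal E(w)-\int V_\ep w^2\Bigr)+\int\ep^{-4}V_\ep\,(T_pw)^2 .
\]
Here $\ep^{-4}\mathcal E(w)\to2\lambda_0^4$ by Lemma \ref{compact}, and $\ep^{-4}V_\ep\to\zeta_1^2$ pointwise. By Lemma \ref{profile} and dominated convergence, $g$ tends to $2\lambda_0^4\cosh2\tau+a^*b^2$ in $C^2(\{|p|\le1\})$. So $g$ is uniformly convex. Since $w$ is a minimizer, $\nabla g(0)=0$, and therefore $g(p)-g(0)\ge c|p|^2$.

\smallskip\noindent\textbf{Step 3. Conclusion.}
A change of variables gives $\mathcal E(T_pf)=e^{2\tau}\mathcal E(f)+\int B_pf^2$, where
\[
B_p:=V_\ep\bigl(\ep^{-1}e_1+be_1+e^{-\tau}\zeta\bigr)-e^{2\tau}V_\ep\bigl(\ep^{-1}e_1+\zeta\bigr).
\]
We have $|B_p|\le C|p|\ep^4(1+|\zeta|^2)\le C|p|(1+V_\ep)$. Using \eqref{transverse}, we find
\begin{align*}
S(v)-S(w)&=\ep^4\bigl(g(p)-g(0)\bigr)+e^{2\tau}\bigl(S(w+\phi)-S(w)\bigr)+\int B_p(2w\phi+\phi^2)\\
&\ge c\ep^4|p|^2+c\|\phi\|^2-C\ep^4|p|\|\phi\|-C|p|\|\phi\|^2
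\ge\tfrac c2\bigl(\ep^4|p|^2+\|\phi\|^2\bigr).
\end{align*}
Since $\|v-w\|\le C(|p|+\|\phi\|)$, the lemma follows.
\end{proof}

Let $Z_\theta:=\ep\,\pa_\theta(w_\theta^3)$, so that $(\phi,Z_\theta)=\ep\langle\phi,\pa_\theta w_\theta\rangle$. Then $(w_\theta,Z_\theta)=0$. By Lemma \ref{profile}, $c\le\|Z_\theta\|_2\le\|Z_\theta\|\le C$ and $|Z_\theta|\le Ce^{-|\zeta|}$. If $(\phi,w_\theta)=(\phi,Z_\theta)=0$, the distance from $\sqrt a(w_\theta+t\phi)/\|w_\theta+t\phi\|_2$ to $\mathcal G$ is $|t|\|\phi\|+o(t)$ as $t\to0$. Lemma \ref{growth} and \eqref{expand} then give
\begin{equation}\label{gap}
\mathfrak q_\theta(\phi)\ge c\ep^4\|\phi\|^2\quad\text{whenever }(\phi,w_\theta)=(\phi,Z_\theta)=0 .
\end{equation}

\subsection{The reduced energy}
From now on we assume (H). Recall that $f\in X$ lies in $X_\Om$ if and only if its quasi-continuous representative vanishes q.e.\ on $\Om^c$, see \cite[Chapter 9]{AH}. Let $h_\theta$ be the orthogonal projection of $w_\theta$ onto $X_\Om^\perp$, and define the capacity
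\[
\cC(\theta):=\|h_\theta\|^2=\min\{\|f\|^2:f\in X,\ f=w_\theta\text{ q.e.\ on }\Om^c\}.
\]
Note that $\langle h_\theta,f\rangle$ depends only on the values of $f$ on $\Om^c$. Put $J:=\{\theta:d(\xi_\theta)>D/2\}$.

\begin{lemma}\label{cap}
\begin{enumerate}
\item[$(i)$] $\cC(\theta)=\exp\bigl(-(2d(\xi_\theta)+o(1))/\ep\bigr)$, uniformly in $\theta\in\R$.
\item[$(ii)$] If $f\ge w_\theta$ q.e.\ on $\Om^c$, then $\|f\|^2\ge\cC(\theta)$. If $f\ge0$ q.e.\ on $\Om^c$, then $\langle h_\theta,f\rangle\ge0$.
\item[$(iii)$] For $\theta\in J$, we have $\|e^{-|\zeta|/2}h_\theta\|_2\le2e^{-D/(4\ep)}\|h_\theta\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The upper bound follows from Lemma \ref{angular}$(ii)$ with $\rho=d(\xi_\theta)-\ep$. Given $\eta>0$, cover $\Om^c\cap\overline{B_{1+D}(0)}$ by finitely many discs $B_\eta(z_i)$ with $z_i\in\Om^c$. One of them lies in $\{r\le d(\xi_\theta)+2\eta\}$. There $w_\theta\ge e^{-(d(\xi_\theta)+3\eta)/\ep}$ by \eqref{ratio}. The norm \eqref{norm} dominates the $H^1$ norm in $x$, so
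\[
\cC(\theta)\ge e^{-2(d(\xi_\theta)+3\eta)/\ep}\min_i\operatorname{cap}\bigl(B_\eta(z_i)\setminus\Om\bigr).
\]
The minimum is positive by (H).

$(ii)$ Let $f_1:=\min\{f,w_\theta\}$ and $f_2:=(f-w_\theta)^+$. Then $\langle f_1,f_2\rangle=\langle w_\theta,f_2\rangle=\int w_\theta^3f_2\ge0$. Hence $\|f\|^2\ge\|f_1\|^2\ge\cC(\theta)$. For the second claim, apply this to $h_\theta+tf$ and let $t\searrow0$.

$(iii)$ Let $\chi:=(e^{-|\zeta|/2}-e^{-D/(4\ep)})^+$. Then $\chi^2h_\theta\in X_\Om$, so \eqref{tools} gives $\|\chi h_\theta\|\le\frac12\|e^{-|\zeta|/2}h_\theta\|_2$. On the other hand, $\|e^{-|\zeta|/2}h_\theta\|_2\le\|\chi h_\theta\|+e^{-D/(4\ep)}\|h_\theta\|$.
\end{proof}

\begin{proposition}\label{reduction}
There are $c>0$ and, for $a$ close to $a^*$, a smooth curve $J\ni\theta\mapsto v_\theta\in X_\Om$ with $\|v_\theta\|_2^2=a$ such that $F(\theta):=S(v_\theta)-S(w)$ has the following properties.
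\begin{enumerate}
\item[$(i)$] $|F-\cC|\le e^{-c/\ep}\cC$ on $J$.
\item[$(ii)$] $|F''(\theta)-\cC''(\theta)|\le e^{-c/\ep}\cC(\theta)$ if $d(\xi_\theta)\ge3D/4$.
\item[$(iii)$] If $u_a$ is a nonnegative minimizer of $e_\Om(a)$, then $\sqrt a\,\ep u_a=v_{\theta_a}$ for some $\theta_a\in J$, and
\[
F(\theta_a)=\min_JF=a\ep^2\bigl(e_\Om(a)-e_\infty(a)\bigr).
\]
Moreover, $d(\xi_{\theta_a})\to D$ and $\|v_{\theta_a}-w_{\theta_a}\|\to0$. The function $u_a$ has exactly one maximum point, and it satisfies $x_a=\xi_{\theta_a}+O(\ep^2)$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $X_\Om\times\R^2$, consider
\[
\mathcal L_\theta(v,\alpha,\beta):=S(v)-S(w)+\alpha(\|v\|_2^2-a)+2\beta(v,Z_\theta).
\]
Let $\mathcal B_\theta$ be the closed ball of radius $\ep^5$ about $\mathbf v^0:=(w_\theta-h_\theta,0,0)$. For $\theta\in J$, the norm $\|h_\theta\|$ is exponentially small.

\smallskip\noindent\textbf{Step 1. Invertibility of the Hessian.}
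On $\mathcal B_\theta$, half the Hessian of $\mathcal L_\theta$ differs by $O(\ep^5)$ from the symmetric operator
\[
\mathcal A(\phi,\alpha,\beta):=\bigl(\mathfrak q_\theta(\phi,\cdot)+(\alpha w_\theta+\beta Z_\theta,\cdot),\ (\phi,w_\theta),\ (\phi,Z_\theta)\bigr).
\]
Cutting off $w_\theta$ and $Z_\theta$ and taking linear combinations, we find uniformly bounded $\phi_1,\phi_2\in X_\Om$ with $(\phi_1,w_\theta)=(\phi_2,Z_\theta)=1$ and $(\phi_1,Z_\theta)=(\phi_2,w_\theta)=0$. Suppose that $\mathcal A(\phi,\alpha,\beta)$ has norm at most one. Test its first component with $\phi_0:=\phi-(\phi,w_\theta)\phi_1-(\phi,Z_\theta)\phi_2$. This gives $\mathfrak q_\theta(\phi_0)\le C\|\phi_0\|$, so $\|\phi\|\le C\ep^{-4}$ by \eqref{gap}. Testing with $\phi_1,\phi_2$ then gives $|\alpha|+|\beta|\le C\ep^{-4}$. Thus $\mathcal A$, and the Hessian at each point of $\mathcal B_\theta$, has an inverse of norm $O(\ep^{-4})$.

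\smallskip\noindent\textbf{Step 2. Construction of $v_\theta$.}
For $\phi\in X_\Om$, we have
\[
S'(w_\theta-h_\theta)\phi=2\int\bigl(w_\theta^3-(w_\theta-h_\theta)^3\bigr)\phi .
\]
The other two components of $\mathcal L_\theta'(\mathbf v^0)$ are $\|h_\theta\|_2^2-2(w_\theta,h_\theta)$ and $-2(h_\theta,Z_\theta)$. By Lemma \ref{cap}$(iii)$,
\[
\|\mathcal L_\theta'(\mathbf v^0)\|\le C\bigl(\|e^{-|\zeta|/2}h_\theta\|_2+\|h_\theta\|^2\bigr)\le e^{-c/\ep}\|h_\theta\| .
\]
Hence $\mathbf v\mapsto\mathbf v-\frac12\mathcal A^{-1}\mathcal L_\theta'(\mathbf v)$ is a contraction of $\mathcal B_\theta$. So $\mathcal L_\theta$ has exactly one critical point $\mathbf v_\theta=(v_\theta,\alpha_\theta,\beta_\theta)$ in $\mathcal B_\theta$. After decreasing $c$, it lies within $e^{-c/\ep}\|h_\theta\|$ of $\mathbf v^0$. It satisfies both constraints, so
\[
F(\theta)=\mathcal L_\theta(\mathbf v_\theta)=\mathcal L_\theta(\mathbf v^0)+O\bigl(e^{-2c/\ep}\|h_\theta\|^2\bigr).
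\]
By \eqref{expand}, $\mathcal L_\theta(\mathbf v^0)=\|h_\theta\|^2-3\int w_\theta^2h_\theta^2+O(\|h_\theta\|^3)$. Lemma \ref{cap}$(iii)$ now gives $(i)$ with some constant $c_1>0$.

\smallskip\noindent\textbf{Step 3. Second derivatives.}
The functional $\mathcal L_\theta$ is a polynomial and depends on $\theta$ only through $Z_\theta$. By the implicit function theorem, $\mathbf v_\theta$ is smooth in $\theta$. Differentiate $\mathcal L'_\theta(\mathbf v_\theta)=0$ repeatedly and use Step 1 and Lemma \ref{angular}$(i)$. This shows that $f:=F-\cC$ satisfies $|f^{(k)}|\le C_k\ep^{-N_k}$ on $J$, with new $C_k,N_k$. On an interval of length $\ell$, Taylor's formula gives
\[
\sup|f''|\le C_k\bigl(\ell^{-2}\sup|f|+\ell^{k-2}\sup|f^{(k)}|\bigr).
\]
Apply this on $[\theta,\theta+\ell]$ with $\ell=e^{-c_1/(4\ep)}$, and fix $k$ with $(k-2)c_1/4>2D+c_1$. By $(i)$ and Lemma \ref{cap}$(i)$, the right side is at most $e^{-c_1/(4\ep)}\cC(\theta)$. This proves $(ii)$.

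\smallskip\noindent\textbf{Step 4. Minimizers lie on the curve.}
Let $v:=\sqrt a\,\ep u_a$. Every $v_\theta$ is a competitor, so
\[
S(v)-S(w)\le\inf_JF\le e^{-(2D+o(1))/\ep}.
\]
Lemma \ref{compact} and the bound $\int V_\ep v^2\le a\ep^2E_a(u_a)$ show that $\dist(v,\mathcal G)\to0$. Let $w_\theta$, $\theta=\theta_a$, be a point of $\mathcal G$ nearest to $v$. Then $(v,Z_\theta)=0$, and Lemma \ref{growth} gives
\[
\cC(\theta)\le\|v-w_\theta\|^2\le e^{-(2D+o(1))/\ep}.
\]
By Lemma \ref{cap}$(i)$, $d(\xi_\theta)\to D$, so $\theta\in J$. We have $Hv+\alpha v=v^3$ in $\Om$, where $a\alpha=\|v\|_4^4-\|v\|^2=O(\|v-w_\theta\|)$. Thus $(v,\alpha,0)$ is a critical point of $\mathcal L_\theta$ in $\mathcal B_\theta$. Hence $v=v_\theta$, and $\theta$ minimizes $F$. The formula for $\min F$ follows from \eqref{action}.

Finally, let $g:=G*(v^3+|\alpha|v)$. Testing with $(v-g)^+\in X_\Om$ gives $v\le g$, and $g-Q\to0$ uniformly. By \eqref{ratio}, $\|v-Q\|_2=O(\ep)$. Interior estimates for the equation of $v-Q$ then give $v-Q=O(\ep)$ in $C^2$ on bounded sets of $\zeta$. Since $Q$ has a strict nondegenerate maximum at $0$, the function $v$ has exactly one maximum point, and there $\zeta=O(\ep)$.
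\end{proof}

\section{Sharp estimates for the energy gap}\label{S4}

By Proposition \ref{reduction}, it remains to study $\cC$. We now work in the variable $x$, and put $\|f\|_\delta^2:=\int(|\nabla f|^2+\delta^{-2}f^2)\dd x$. For $\xi\in\Om$, we have
\begin{equation}\label{robin}
\cR_\delta(\xi)=\|k_\xi\|_\delta^2=\min\{\|f\|_\delta^2:f\in H^1(\R^2),\ f\ge G_{\delta,\xi}\text{ q.e.\ on }\Om^c\}.
\end{equation}
Indeed, let $\chi\in C_c^\infty(\Om)$ equal one near $\xi$. Since $k_\xi-(1-\chi)G_{\delta,\xi}\in H_0^1(\Om)$, Green's formula gives
\[
\|k_\xi\|_\delta^2=\int k_\xi\,(-\Delta+\delta^{-2})\bigl((1-\chi)G_{\delta,\xi}\bigr)\dd x=k_\xi(\xi).
\]
The second equality in \eqref{robin} is proved as in Lemma \ref{cap}$(ii)$, with the supersolution $\min\{G_{\delta,\xi},M\}$, $M$ large, in place of $w_\theta$. The proof of Lemma \ref{cap}$(i)$ also gives
\begin{equation}\label{robinlow}
\cR_\delta(\xi)\ge e^{-(2d(\xi)+o(1))/\delta}\quad\text{uniformly on }\Gm\cap\Om .
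\end{equation}

Suppose for a moment that $\Om$ is a bounded $C^2$ domain. Extend the outer normal $\nu$ to a compactly supported $C^1$ field $N$ with $|N|\le1$. Integrating $\operatorname{div}(f^2N)$ over $\Om$ and over $\Om^c$, we get $2\int_{\pa\Om}f^2\dd\sigma\le\int(2|f||\nabla f|+Cf^2)\dd x$. Hence
\begin{equation}\label{trace}
\frac2\ep\int_{\pa\Om}f^2\dd\sigma\le(1+C\ep)\min\{\|f\|^2,\|f\|_\delta^2\}.
\end{equation}
Taylor expansion of $|z-\xi_\theta|$ at a nearest boundary point gives
\begin{equation}\label{Ibounds}
c\sqrt\delta\,e^{-2d(\xi_\theta)/\delta}\le I_\delta(\xi_\theta)\le Ce^{-2d(\xi_\theta)/\delta},\qquad\theta\in J.
\end{equation}
Let $\E$ denote the average over $\pa\Om$ for the probability measure $e^{-2r/\ep}\dd\sigma/I_\ep(\xi_\theta)$. By \eqref{Ibounds}, the set $\{r\ge d(\xi_\theta)+\eta\}$ has probability $o(1)$ for each fixed $\eta>0$.

\begin{proposition}\label{value}
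Uniformly for $\theta\in J$, we have $\cC(\theta)\sim8\pi A^2\,\cR_\delta(\xi_\theta)$. If $\Om$ is a bounded $C^2$ domain, then also
\[
\cR_\delta(\xi_\theta)\sim\frac{I_\delta(\xi_\theta)}{4\pi d(\xi_\theta)},\qquad \cC(\theta)\sim\frac2\ep\int_{\pa\Om}w_\theta^2\dd\sigma .
\]
\end{proposition}

\begin{proof}
Write $\xi=\xi_\theta$, $g=G_{\delta,\xi}$ and $A_0=\sqrt{8\pi}A$. Let $0\le\chi\le1$ equal one for $r\le2D$ and zero for $r\ge3D$, with $|\nabla\chi|\le1/D$. Then $\|\chi f\|\le(1+o(1))\|f\|_\delta$ and $\|\chi f\|_\delta\le(1+o(1))\|f\|$. By Lemma \ref{angular}$(iii)$, there is $\eta=o(1)$ such that, q.e.\ on $\Om^c$,
\[
(1+\eta)A_0\chi k_\xi+(1-\chi)w_\theta\ge w_\theta,\qquad (1+\eta)A_0^{-1}\chi h_\theta+(1-\chi)g\ge g .
\]
The norms $\|(1-\chi)w_\theta\|$ and $\|(1-\chi)g\|_\delta$ are $O(e^{-2D/\ep})=o(\cC^{1/2})$. Lemma \ref{cap}$(ii)$ and \eqref{robin} now give the first claim.

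Let $\Om$ be bounded and $C^2$. By \eqref{trace}, $\cR_\delta(\xi)\ge(2-o(1))\delta^{-1}\int_{\pa\Om}g^2\dd\sigma$. For the reverse inequality, fix a small $\eta>0$. Extend $g|_{\Om^c}$ into $\Om$ by the reflection $z+t\nu\mapsto z-t\nu$, and cut it off within distance $\eta$ of $\pa\Om$. The differential of the reflection is orthogonal up to $O(\eta)$. Therefore
\[
\cR_\delta(\xi)\le(2+C\eta+C_\eta\delta)\int_{\Om^c}\bigl(|\nabla g|^2+\delta^{-2}g^2\bigr)\dd x .
\]
The last integral equals $-\int_{\pa\Om}g\,\pa_\nu g\dd\sigma$, and $|\nabla g|\sim g/\delta$ on $\pa\Om$. Hence $\cR_\delta(\xi)\sim2\delta^{-1}\int_{\pa\Om}g^2\dd\sigma$. On $\pa\Om$ we have $g^2\sim\delta e^{-2r/\delta}/(8\pi r)$ and $w_\theta\sim A_0g$. Since $\E[1/r]\sim1/d(\xi)$, both formulas follow.
\end{proof}

Before proving convexity, we restate the definition of a regular point. From $r^2=|x|^2+1-2x\cdot\xi_\theta$ we get
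\begin{equation}\label{rtheta}
rr_\theta=-x\cdot\xi_\theta^\perp,\qquad rr_{\theta\theta}+r_\theta^2=x\cdot\xi_\theta .
\end{equation}
If $\pa\Om$ is $C^2$, regard $r$ as a function of $(\theta,\sigma)$ on $\Gm\times\pa\Om$. For $\xi\in\cM$ and $z\in\Sigma(\xi)$, we have $r_\sigma=0$ and $r_{\sigma\sigma}=(1-D\kappa)/D\ge0$ at $(\xi,z)$. This pair is critical exactly when $z\in\R\xi$, and then the Hessian is
\[
\frac1D\begin{pmatrix}z\cdot\xi&\pm1\\ \pm1&1-D\kappa(z)\end{pmatrix}.
\]
Thus, for a bounded $C^2$ domain, $\xi$ is regular if and only if
\begin{equation}\label{regular}
\text{no pair $(\xi,z)$, $z\in\Sigma(\xi)$, is a critical point of $r$ with nonnegative Hessian.}
\end{equation}

\begin{proposition}\label{convex}
Let $\xi_{\theta_*}\in\cM$ be regular. There are $c>0$ and an open interval $J_*\ni\theta_*$ such that $\cC''\ge c\,\ep^{-1}\cC$ on $J_*$ for all $a$ close to $a^*$.
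\end{proposition}

\begin{proof}
It suffices to show that $\liminf\ep\cC''(\theta)/\cC(\theta)>0$ along any sequence with $a\nearrow a^*$ and $\theta\to\theta_*$. Write $w,h,\Sigma$ for $w_\theta,h_\theta,\Sigma(\xi_{\theta_*})$. The projection does not depend on $\theta$, so
\begin{equation}\label{second}
\tfrac12\cC''=\|\pa_\theta h\|^2+\langle h,\pa_\theta^2w\rangle .
\end{equation}

\noindent\textbf{Step 1. Localization.}
Fix a smooth cut-off $\chi$ equal to one near $\Sigma$ and supported in a small neighborhood of $\Sigma$. For some $\eta>0$, we have $r\ge D+2\eta$ on $\Om^c\cap\operatorname{supp}(1-\chi)$. So we can make $1-\chi$ vanish for $r<D+\eta$ without changing it on $\Om^c$. Lemmas \ref{angular}$(ii)$ and \ref{cap}$(i)$ then give $\langle h,(1-\chi)\pa_\theta^kw\rangle=o(\cC)$ for $k=0,2$. In particular, $\langle h,\chi w\rangle\sim\cC$. By Lemma \ref{cap}$(ii)$, for any Lipschitz function $b$,
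\begin{equation}\label{compare}
\ep\,\pa_\theta^2w\ge(b-o(1))w\ \text{ on }\operatorname{supp}\chi
\quad\Longrightarrow\quad
\ep\langle h,\pa_\theta^2w\rangle\ge\langle h,\chi bw\rangle-o(\cC).
\end{equation}

\noindent\textbf{Step 2. The case (R1).}
By \eqref{rtheta}, for $\theta=\theta_*$ each point of $\Sigma$ has $r_\theta\ne0$ or $r_{\theta\theta}<0$. Choose the support of $\chi$ so small that this holds on it. By compactness and Lemma \ref{angular}$(iii)$, \eqref{compare} applies with a constant $b>0$. The claim follows from \eqref{second}.

\smallskip\noindent\textbf{Step 3. The case (R2): passage to a boundary average.}
By \eqref{trace}, the quadratic form $\mathcal T(f):=(1+C\ep)\|f\|^2-\frac2\ep\int_{\pa\Om}f^2\dd\sigma$ is nonnegative. By Proposition \ref{value}, $\mathcal T(h)=o(\cC)$. The Cauchy-Schwarz inequality for $\mathcal T$ gives
\begin{equation}\label{polar}
\langle h,f\rangle=\frac2\ep\int_{\pa\Om}wf\dd\sigma+o(\|h\|\,\|f\|)\quad\text{uniformly for }f\in X.
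\end{equation}
Fix $M>0$ and put
\[
g:=\max\bigl\{-M,\min\{M,r_\theta/\sqrt\ep\}\bigr\},\qquad b:=g^2-r_{\theta\theta}.
\]
By Lemma \ref{angular}$(iii)$, \eqref{compare} applies to $b$. The function $f=\chi bh$ equals $\chi bw$ on $\Om^c$, and $\|f\|\le C_M\|h\|$ because $|\nabla(\chi b)|\le C_M\ep^{-1/2}$. So \eqref{polar} and Proposition \ref{value} yield $\ep\langle h,\pa_\theta^2w\rangle\ge(\E[b]-o(1))\cC$. On $\pa\Om$, we have $\pa_\theta h=\pa_\theta w$ and $\ep(\pa_\theta w)^2\ge(g^2-o(1))w^2$. Hence \eqref{trace} gives $\ep\|\pa_\theta h\|^2\ge(\E[g^2]-o(1))\cC$. Altogether,
\begin{equation}\label{average}
\frac{\ep\,\cC''}{2\,\cC}\ge\E[2g^2-r_{\theta\theta}]-o(1).
\end{equation}

\noindent\textbf{Step 4. The case (R2): positivity of the average.}
We argue as in the proof of the Cram\'er-Rao inequality. Let $\Sigma_0:=\Sigma\cap\R\xi_{\theta_*}$, a set of at most two points. By \eqref{regular}, there are $k\in C^1(\pa\Om)$ and $c_0>0$ such that
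\[
-r_{\theta\theta}+2kr_{\theta\sigma}-k^2r_{\sigma\sigma}>c_0\quad\text{on }\Sigma_0\text{ for }\theta=\theta_*.
\]
Integration by parts along $\pa\Om$ gives $\E[fr_\sigma]=\frac\ep2\E[f_\sigma]$ for Lipschitz $f$. Apply this to both terms on the right of
\[
2g^2\ge4\ep^{-1/2}gk\,r_\sigma-2\ep^{-1}k^2r_\sigma^2 .
\]
Since $\E[r_\sigma^2]=\frac\ep2\E[r_{\sigma\sigma}]\to0$, we obtain
\[
\E[2g^2-r_{\theta\theta}]\ge\E\bigl[-r_{\theta\theta}+2kr_{\theta\sigma}\mathbf 1_{\{|g|<M\}}-k^2r_{\sigma\sigma}\bigr]-o(1).
\]
On $\{|g|<M\}$ we have $r_\theta\to0$. So, up to probability $o(1)$, this set lies in any given neighborhood of $\Sigma_0$. Let $\pi_M$ be the probability of $\{|g|=M\}$. With a constant $C_0$ independent of $M$, the last inequality and a trivial bound give
\[
\E[2g^2-r_{\theta\theta}]\ge\max\bigl\{c_0-C_0\pi_M-o(1),\ 2M^2\pi_M-C_0\bigr\}.
\]
Choose $M^2=C_0(C_0+c_0)/c_0$. If $\pi_M\le c_0/(2C_0)$, the first entry is at least $c_0/2-o(1)$. Otherwise the second is at least $c_0$. By \eqref{average}, the proof is complete.
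\end{proof}

\section{Proof of the main results}\label{S5}

In this section, $\theta_a$ is the angle given by Proposition \ref{reduction}$(iii)$.

\begin{proof}[Proof of Theorem {\rm\ref{T1}}]
The claims on the profile, on $|x_a|$ and on $d(x_a)$ follow from Proposition \ref{reduction}$(iii)$ and Lemma \ref{profile}. By Propositions \ref{reduction} and \ref{value},
\[
a\ep^2\bigl(e_\Om(a)-e_\infty(a)\bigr)\sim8\pi A^2\,\cR_\delta(\xi_{\theta_a})\sim8\pi A^2\inf_{\theta\in J}\cR_\delta(\xi_\theta).
\]
By \eqref{robinlow}, the last infimum equals $\inf_{\Gm\cap\Om}\cR_\delta$. Since $x_a-\xi_{\theta_a}=o(\delta)$, we have $G_{\delta,x_a}\sim G_{\delta,\xi_{\theta_a}}$ uniformly on $\Om^c$. Then \eqref{robin} gives $\cR_\delta(x_a)\sim\cR_\delta(\xi_{\theta_a})$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T2}}]
$(i)$ On $\Gm\cap\Om$ we have $I_\delta\ge c\delta e^{-2d/\delta}$. So $d\to D$ along almost minimizers of $I_\delta$, as along those of $\cR_\delta$. Also $I_\delta(x_a)\sim I_\delta(\xi_{\theta_a})$. Now apply Theorem \ref{T1} and Proposition \ref{value}.

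$(ii)$ By $(i)$ and \eqref{Ibounds}, $\sqrt\delta\,e^{-2d(\xi_{\theta_a})/\delta}\le Ce^{-2D/\delta}$. Take logarithms, and use $d(\xi_{\theta_a})\le D$ and $x_a=\xi_{\theta_a}+O(\delta^2)$.

$(iii)$ Let $\xi=\xi_{\theta_0}\in\cM$. Since $D\kappa<1$ on $\Sigma(\xi)$, the contact points are nondegenerate minima of $r(\theta_0,\cdot)$, and there are finitely many. For $\theta$ near $\theta_0$, each $z\in\Sigma(\xi)$ continues to a local minimum of $r(\theta,\cdot)$. Its value $d_z(\theta)$ is $C^1$, with $d_z(\theta_0)=D$ and $d_z'(\theta_0)=-s_z$. Moreover, $\min_zd_z(\theta)=d(\xi_\theta)\le D$. In particular, the $s_z$ are neither all positive nor all negative, so $W(\xi)>0$. As $(\theta,\delta)\to(\theta_0,0)$, Laplace's method gives
\begin{equation}\label{laplace}
I_\delta(\xi_\theta)\sim\sqrt{\pi D\delta}\,e^{-2D/\delta}\,\Phi_\delta(\theta),\qquad
\Phi_\delta(\theta):=\sum_{z\in\Sigma(\xi)}\frac{e^{2(D-d_z(\theta))/\delta}}{\sqrt{1-D\kappa(z)}} .
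\end{equation}
Taking $\theta=\theta_0+t\delta$ with $t$ and $\xi\in\cM$ arbitrary, we get
\[
\inf_{\Gm\cap\Om}I_\delta\le\sqrt{\pi D\delta}\,e^{-2D/\delta}\Bigl(\inf_\cM W+o(1)\Bigr).
\]

Now take a sequence along which $\theta_a\to\theta_0$ and $(\theta_a-\theta_0)/\delta\to t\in[-\infty,\infty]$. By $(i)$, $\limsup\Phi_\delta(\theta_a)\le\inf_\cM W$. We claim that $\liminf\Phi_\delta(\theta_a)\ge W(\xi)$. This is clear if $t$ is finite. Suppose that $t=+\infty$, the other case being symmetric. Since $\Phi_\delta(\theta_a)$ is bounded, all $s_z\le0$. Some $z$ has $d_z(\theta_a)\le D$, and this forces $s_z=0$. By hypothesis, only one contact point has $s_z=0$. Hence $\Phi_\delta(\theta_a)\ge(1-D\kappa(z))^{-1/2}=W(\xi)$, as claimed.

Thus $\xi$ minimizes $W$ and $\Phi_\delta(\theta_a)\to\min_\cM W$. With $(i)$, this gives the energy formula. If the $s_z$ take both signs, then $t$ is finite and minimizes the strictly convex sum defining $W(\xi)$. So $t=t_\xi$.
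\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T3}}]
$(i)$ By Propositions \ref{reduction}$(ii)$ and \ref{convex}, $F''>0$ on a fixed interval about the angle of $\xi$. So $F$ has at most one minimum point there. Now apply Proposition \ref{reduction}$(iii)$.

$(ii)$ The last sentence follows from $(i)$ and Theorem \ref{T1}.

\emph{Openness.} Let $\cM_\Om=\{\xi\}$ with $\xi$ regular, and let $\Om_n\to\Om$ in $C^2$. Then $\cM_{\Om_n}$ shrinks to $\xi$. Suppose that $\eta_n\in\Gm$ tends to $\xi$ and that $z_n\in\pa\Om_n$ is nearest to $\eta_n$. Then $z_n$ accumulates only on $\Sigma(\xi)$. By \eqref{regular}, for large $n$ the pair $(\eta_n,z_n)$ is not a critical point of $r$ with nonnegative Hessian. In particular, the points of $\cM_{\Om_n}$ are regular. If there were two of them, $d_{\Om_n}|_\Gm$ would have a local minimum $\eta_n$ on the short open arc between them. Then $(\eta_n,z_n)$ would be a local minimum of $r$, a contradiction.

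\emph{Density.} Pick $\xi\in\cM_\Om$. Let $N$ be a smooth compactly supported field that vanishes near $\xi$, with $|N|\le1$ and $N\cdot\nu>0$ on $\pa\Om$. For small $t>0$, put
\[
\Psi_t(x):=x-t(|x-\xi|-D)N(x),\qquad \Om_t:=\Psi_t(\Om).
\]
This map fixes $\Sigma(\xi)$ and moves every other boundary point $z$ into $\Om$, with $|\Psi_t(z)-\xi|-D\ge(1-t)(|z-\xi|-D)$. Hence $B_D(\xi)\subset\Om_t$ and $\overline{\Om_t}\subset\Om\cup\Sigma(\xi)$, and the contact set of $\xi$ is unchanged. A contact point $z$ determines its center $z-D\nu(z)$. So every other point of $\cM_\Om$ has a contact point outside $\overline{\Om_t}$, and $\cM_{\Om_t}=\{\xi\}$. On $\Sigma(\xi)$, the deformation multiplies $r_{\sigma\sigma}$, and thus $1-D\kappa$, by $1-tN\cdot\nu$. Replacing $\Om$ by $\Om_t$, we may assume that $\cM_\Om=\{\xi\}$ and that $|z|(1-D\kappa(z))\ne1$ at the contact points on the ray through $\xi$.

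Suppose that $|z|(1-D\kappa(z))>1$ at such a point. Then $(\xi,z)$ is a strict local minimum of $r$. So there are open arcs $\Gm'\ni\xi$ of $\Gm$ and $\omega\ni z$ of $\pa\Om$ with $r>D$ on $(\Gm'\times\omega)\setminus\{(\xi,z)\}$. Since $d<D$ on $\Gm'\setminus\{\xi\}$, the boundary points nearest to this set lie outside $\omega$. Push a neighborhood of $z$ in $\omega$ slightly outward. Then $d$ is unchanged on $\Gm'\setminus\{\xi\}$, hence on $\Gm'$, and stays below $D$ on $\Gm\setminus\Gm'$. The contact set loses $z$ and gains no point. After at most two such steps, $\xi$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T4}}]
Convex domains will be given by support functions. If $\mathsf h$ is smooth and $2\pi$-periodic with $\mathsf h+\mathsf h''>0$, then $\Om=\{x:x\cdot\xi_\varphi<\mathsf h(\varphi)\text{ for all }\varphi\}$ is smooth and uniformly convex. Its boundary is $z(\varphi)=\mathsf h\xi_\varphi+\mathsf h'\xi_\varphi^\perp$, and
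\[
\frac{\mathrm d\sigma}{\mathrm d\varphi}=\frac1\kappa=\mathsf h+\mathsf h'',\qquad d(x)=\min_\varphi\bigl(\mathsf h(\varphi)-x\cdot\xi_\varphi\bigr)\ \text{ for }x\in\Om.
\]
Where $\mathsf h=D+\cos\varphi+f$, we have $z-e_1=(D+f)\xi_\varphi+f'\xi_\varphi^\perp$. Below, the constant $D$ is taken so large that $\mathsf h+\mathsf h''>0$ and $\Gm\subset\Om$.

$(i)$ Fix $\alpha\in(0,\pi/2)$. Let $f\ge0$ be smooth and periodic, with zero set $\{\pi/2\}\cup[-\pi+\alpha,-\alpha]$ in $[-\pi,\pi]$ and $f''(\pi/2)>0$. Put $\mathsf h:=D+\cos\varphi+f$. The origin is interior to the convex hull of $\{\xi_\varphi:f(\varphi)=0\}$. Hence $d(e_1)=D$ and $d(x)\le D-c|x-e_1|$ in $\Om$. By Theorem \ref{T2}$(ii)$, $\theta_a=t_a\delta|\log\delta|$ with $t_a$ bounded. For $\theta=t\delta|\log\delta|$, uniformly for bounded $t$,
\[
e^{2D/\delta}I_\delta(\xi_\theta)\sim\int_{\pa\Om}e^{-2(|z-e_1|-D)/\delta}\,\delta^{-2tz_2/|z-e_1|}\dd\sigma=\delta^{\beta(t)+o(1)},
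\]
where $\beta(t):=\min\{\frac12-2t,\ 2t\sin\alpha,\ 2t\}$. The first entry comes from the nondegenerate contact point $\varphi=\pi/2$, and the others from the contact arc. By Theorem \ref{T2}$(i)$, $t_a$ tends to the maximum point $1/(4+4\sin\alpha)$ of $\beta$. Taking $\varphi=\pi/2$ in the formula for $d$ gives $D-d(\xi_{\theta_a})\ge\sin\theta_a$. The claim follows for small $\alpha$.

$(ii)$ For $|\theta|\le\pi$ we have $|\xi_\theta+e_1|=2\cos(\theta/2)$. So $D=1$ and $\cM=\{e_1\}$. The contact points are $2e_1$, with $\kappa=1/3$, and $0$, with $\kappa=-1$. Formula \eqref{laplace} used only $D\kappa<1$. Writing $2-2\cos(\theta/2)=t\delta$, we get
\[
\Phi_\delta(\theta)=\sqrt{3/2}\,e^{-2t}+\sqrt{1/2}\,e^{2t},
\]
which is minimal only at $t=\frac18\log3$. Hence $\theta_a^2\sim\frac12\delta\log3$. In particular, $x_a$ is off the $x_1$-axis, and reflection in this axis gives a second minimizer.

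$(iii)$ For small $\varphi>0$, let
\[
g_+(\varphi):=\frac1\varphi,\qquad g_-(\varphi):=\frac{1+\frac12\sin\log\varphi}{\varphi}.
\]
Then $g_\pm'\le-1/(4\varphi^2)$. The functions $f_\pm(\varphi):=e^{-g_\pm(|\varphi|)}$ are smooth and flat at $0$, and $(f_\pm')^2=o(f_\pm)$. Using a partition of unity, choose a smooth even $2\pi$-periodic function $p$ with $|\cos\varphi|<p(\varphi)<1$ for $\varphi\notin\pi\mathbb Z$ and
\[
p(\varphi)=\cos\varphi+f_+(\varphi),\qquad p(\pi+\varphi)=\cos\varphi+f_-(\varphi)\qquad\text{for small }|\varphi|.
\]
Put $\mathsf h:=D+p$. Then $d(\pm e_1)=D$, while $d(\xi_\theta)\le\mathsf h(\theta)-1<D$ for $\theta\notin\pi\mathbb Z$. So $\cM=\{\pm e_1\}$. Each of these points has one contact point, where $D\kappa=1$, so both are regular. The domain is symmetric in the $x_1$-axis. By Theorem \ref{T3}$(i)$, so is every nonnegative minimizer for $a$ close to $a^*$. Hence $x_a=\pm e_1+O(\delta^2)$, and Theorem \ref{T2}$(i)$ shows that the sign which occurs satisfies
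\begin{equation}\label{sign}
I_\delta(\pm e_1)\le(1+o(1))\,I_\delta(\mp e_1).
\end{equation}

Define $\varphi_\pm>0$ by $f_\pm(\varphi_\pm)=\delta$, so that $\varphi_\pm$ is of order $1/|\log\delta|$. For each fixed $\eta\in(0,1)$, the bound on $g_\pm'$ gives
\[
f_\pm((1-\eta)\varphi_\pm)\le\delta e^{-c/\varphi_\pm},\qquad f_\pm((1+\eta)\varphi_\pm)\ge\delta e^{c/\varphi_\pm}.
\]
Near the contact point of $\pm e_1$, we have $|z\mp e_1|=D+(1+o(1))f_\pm$ and $\mathrm d\sigma=(D+o(1))\dd\varphi$. It follows that $I_\delta(\pm e_1)\sim2D\varphi_\pm e^{-2D/\delta}$. Since $g_+(\varphi_+)=g_-(\varphi_-)$,
\[
\frac{I_\delta(-e_1)}{I_\delta(e_1)}\sim\frac{\varphi_-}{\varphi_+}=1+\frac12\sin\log\varphi_- .
\]
As $a\nearrow a^*$, $\varphi_-$ decreases continuously to $0$. Choose $a_k^\pm\nearrow a^*$ with $\sin\log\varphi_-=\pm1$. Then \eqref{sign} forces $x_{a_k^\pm}\to\pm e_1$.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor}}]
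After a rotation, $\Om=B_\rho(be_1)$ with $b>0$ and $|b-1|<\rho$. Then $\cM=\{e_1\}$, $D=\rho-|b-1|$ and $1-D\kappa=|b-1|/\rho$. Condition (R2) is immediate if $b=1$. If $b>1$, the contact point is $(1-D)e_1$, which is off the ray or has modulus less than one. If $b<1$, it is $(1+D)e_1$, and $(1+D)(1-b)<D+1-b=\rho$. So $e_1$ is regular, and uniqueness follows from Theorem \ref{T3}.

For $B_2((1/2,0))$, apply Theorem \ref{T2}$(iii)$ with $D=3/2$ and $W(e_1)=2$. For $B_2((1,0))$, uniqueness and symmetry give $x_a=e_1+O(\delta^2)$. Then Theorem \ref{T2}$(i)$ applies with $D=2$ and $I_\delta(e_1)=4\pi e^{-4/\delta}$.
\end{proof}

\end{document}
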